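# The optimal depth of QAOA for MaxCut is QCMA-hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bittel, Gharibian and Kliesch proved that the optimal depth of a variational quantum algorithm is QCMA-hard to approximate within a factor $N^{1-\epsilon}$, where $N$ is the input size. Their Hamiltonians encode a quantum circuit, and they asked whether NP-hardness of approximation holds when the cost Hamiltonian is classical. We show that even QCMA-hardness holds, for the original Quantum Approximate Optimization Algorithm (QAOA). For MaxCut with polynomially bounded integer weights and the transverse-field mixer, the optimal depth is QCMA-hard to approximate within $N^c$, for a constant $c>0$, under randomized reductions. This remains true when a maximum cut is part of the input. For general variational ansatzes, we also raise the factor $N^{1-\epsilon}$ to $2^{\Omega(N/\log N)}$.

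## 1 Introduction

A variational quantum algorithm (VQA) applies a sequence of Hamiltonian evolutions whose angles are tuned by a classical computer. Near-term hardware can run only short sequences, so one would like to know how short a successful sequence can be.

Bittel, Gharibian and Kliesch [BGK23] showed that this optimal depth is hard even to approximate. Their reduction is free to design the ansatz, and it writes the gates of a quantum verifier into 4-local generators. The QAOA for MaxCut of Farhi, Goldstone and Gutmann [FGG14] offers no such freedom. Its mixer and initial state are fixed, and its only input is a graph. We show that a graph suffices.

### 1.1 Our results

For a graph $G$ with edge weights $w_{uv}$, set
$$H_b=-\sum_v X_v,\qquad H_c=\mathrm{maxcut}(G)-\sum_{\{u,v\}}w_{uv}\frac{1-Z_uZ_v}{2}.$$
A *level-$p$ state* is a state $e^{i\beta_pH_b}e^{i\gamma_pH_c}\cdots e^{i\beta_1H_b}e^{i\gamma_1H_c}|+\cdots+\rangle$ with real angles. The level is half the depth of [BGK23].

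**Problem 1 (MIN-QAOA-CUT).**

- Input: a graph $G$ with positive integer weights in unary, a cut promised to be maximum, and integers $m\le m'$ in unary.
- Output: YES if some level-$m$ state has $\langle H_c\rangle\le 1/3$, and NO if every level-$m'$ state has $\langle H_c\rangle\ge 2/3$.

This is a special case of the problem MIN-QAOA(2) of [BGK23]. The target $1/3$ is always reached at some finite level [FGG14, BKZS24], so approximation ratios are well defined.

**Theorem 1.** *There is a constant $c>0$ such that, for every $\epsilon>0$, MIN-QAOA-CUT is QCMA-complete under randomized polynomial-time many-one reductions, even if $m\le N^\epsilon$ and $m'/m\ge N^c$. Here $N$ is the encoding size of the instance.*

*Moreover, in the YES instances produced, some level-$m$ state yields a maximum cut with probability $1-o(1)$. In the NO instances produced, every level-$m'$ state yields one with probability at most $2^{-N^c}$.*

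Since a maximum cut is supplied, the hardness is not inherited from MaxCut. The following consequence is proved in Appendix A.

**Corollary 2 (Depth and parameter optimization).** *Unless $\mathrm{QCMA}=\mathrm{BQP}$, no polynomial-time quantum algorithm performs either of the following tasks, given a weighted graph and a maximum cut.*

1. *Approximate within a factor $N^c$ the least level at which $\langle H_c\rangle\le1/3$ is attainable.*
2. *Given $m$ in unary such that level $m$ attains this target, find angles attaining it at level at most $N^cm$.*

Our second result concerns the problem MIN-VQA$(k,l)$ of [BGK23]. Its input is a set of $k$-qubit Hamiltonians, an $l$-qubit observable $O$, and thresholds $m\le m'$, here written in binary. Starting from $|0\cdots0\rangle$, one applies evolutions under these Hamiltonians in any order and with any angles. In a YES instance, some sequence of at most $m$ evolutions gives $\langle O\rangle\le1/3$. In a NO instance, every sequence of at most $m'$ evolutions gives $\langle O\rangle\ge2/3$.

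**Theorem 3.** *MIN-VQA$(4,1)$ is QCMA-hard under deterministic reductions, even if $m=O(N)$ and $m'/m\ge2^{\Omega(N/\log N)}$. This holds with generators from a fixed finite set of matrices, on instances where $\langle O\rangle=0$ is attainable at finite depth.*

### 1.2 Previous work

*1. Complexity of variational algorithms.* Optimizing the angles of a given ansatz is NP-hard [BK21], and so is locating a local minimizer [KMSV26]. Exact evaluation of QAOA expectation values for MaxCut is #P-hard from level 2 on [Had26]. QAOA with suitable Hamiltonians is universal [Llo18, MBZ20]. Herman et al. [HOB+26] separate consecutive constant levels of QAOA for oracle objectives. These results do not address approximation of the optimal depth.

The closest work is [BGK23], whose factor $N^{1-\epsilon}$ for MIN-VQA$(4,2)$ and MIN-QAOA(4) is the best we know of. Gharibian and Hecht [GH24] obtained the same factor for ground state connectivity, and pointed out that such ratios become trivial if the target may be unreachable. Our results compare with [BGK23] as follows.

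1. Theorem 3 improves both the ratio and the locality of the observable for MIN-VQA. Its proof is short.
2. Theorem 1 replaces two engineered 4-local Hamiltonians by the standard ones. It answers the first open question of [BGK23] with QCMA in place of NP, although non-diagonal Hamiltonians were described there as necessary for QCMA-hardness. In exchange, the reduction is randomized, and the exponent $c$ is small and not optimized.

*2. Classical verification.* Section 3 constructs a form of witness encryption [GGSW13]. Witness encryption for QMA was studied by Bartusek and Malavolta [BM22], and a recent preprint [CV26] treats classical verification against query-bounded provers with a random oracle. We claim no novelty for verification relative to an oracle as such. Our application needs an oracle of polynomial *total size*, because it must be written into a graph, so we give a direct construction.

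We use the single-qubit energy test of [MNS16, FHM18] and Morimae's idea of running it by Bell measurements against secret BB84 states [Mor20]. We also use Zhandry's compressed oracles [Zha19], with extraction in the spirit of [DFMS22].

### 1.3 Techniques

The difficulty is that standard QAOA has too much control. Once it can run a verifier, it can also run circuits that bypass the verifier. We therefore prove soundness against all quantum algorithms that access the cost function only a limited number of times.

*1. Locking a secret.* We sample a string containing a single zero. With a QCMA witness, a small quantum circuit finds the zero. In the NO case, no algorithm with few quantum queries does. Fourier sampling from the string gives single copies of secret BB84 states, and a hidden automaton checks the energy test.

*2. Writing the string into a graph.* A cost layer could read the whole string in parallel. To prevent this, we put the string on the diagonal of a coupling matrix whose other entries are large and random. We show that $T$ layers are then worth at most $2T^3$ ordinary queries. Related matrix query models appear in [CHL21, LSZ21].

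*3. Running the circuit.* Residues of the weights let QAOA address classes of qubits. This yields a processor with a random-access memory, at a depth only polylogarithmic in the memory size.

*4. Angles that depend on the graph.* The angles could simply encode the secret. We take $T^2$ independent copies, which is too many for $2T$ angles to serve at once.

### 1.4 Open questions

Can Theorem 1 be derandomized, or its ratio raised to $N^{1-\epsilon}$? Does it hold for simple unweighted graphs? As in [BGK23], our promise gap is additive, and it is inverse polynomial relative to the maximum cut. What is the complexity when the gap is a constant fraction of the maximum cut?

### 1.5 Organization

Section 2 fixes notation. Section 3 constructs the locked string. Sections 4 and 5 prove Theorems 1 and 3, respectively.

## 2 Basic definitions and notation

### 2.1 Notation

We write $[n]=\{1,\dots,n\}$, $|x|$ for Hamming weight, and $e_i$ for the $i$th standard basis vector. In Sections 3 and 4, implied constants are absolute and the size parameter $L$ is sufficiently large.

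A *query algorithm* alternates standard quantum queries to some tables with unitaries independent of the tables, and then measures. Only queries are counted, and the workspace may be any Hilbert space.

We use the hybrid bound of [BBBV97]. Suppose that, in a run on $g$, the $t$th query has probability weight $w_t$ on addresses where $g$ and $g'$ differ. Then the final states for $g$ and $g'$ are at distance at most $2\sum_t\sqrt{w_t}$.

### 2.2 Complexity classes

A promise problem is in QCMA if a polynomial-time quantum verifier accepts some classical proof with probability at least $2/3$ on YES instances, and accepts every classical proof with probability at most $1/3$ on NO instances. Our randomized reduction maps YES to YES and NO to NO with probability $1-o(1)$.

## 3 Locking a secret in a random string

### 3.1 Definitions and required facts

**Lemma 1 ([KSV02, BL08]).** *An instance of any QCMA problem can be mapped in polynomial time to a Hamiltonian $H=\sum_ih_iS_i$ on $L$ qubits with at most $L$ terms. Each $S_i$ is a tensor product of $I,X,Z$ of weight $|S_i|\le6$, and $\sum_i2^{|S_i|}|h_i|=1$. In the YES case, at most $L$ two-qubit gates prepare a state $\xi$ with $\langle\xi|H|\xi\rangle\le-1/L$. In the NO case, $H\succeq I/L$.*

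*Proof.* Take a verifier with exponentially small error built from Hadamard, NOT and Toffoli gates [Shi03]. Let it first copy its proof, so that superposed proofs give no advantage. Apply Kitaev's construction with a unary clock.

Each gate $V_t$ is Hermitian and has a Pauli expansion without $Y$. The propagation terms
$$\tfrac12|1\rangle\langle1|_{t-1}\otimes(I-X_t\otimes V_t)\otimes|0\rangle\langle0|_{t+1}$$
therefore have the required form, and all other terms are diagonal. In the YES case, the history state of a classical proof is efficiently preparable and has exponentially small energy. In the NO case, the ground energy is at least inverse polynomial. Now shift, rescale, and pad with idle qubits. ∎

The goal of this section is the following statement.

**Theorem 4 (Locked string).** *Let $H$ be as in Lemma 1 and let $L\le q\le2^{\sqrt L}$. There is a distribution on strings $f\in\{0,1,2\}^n$, with $n=q^{O(1)}$, each having exactly one zero, at a position denoted $s$. It can be sampled to statistical error $2^{-L}$ in time $q^{O(1)}$, and it has the following properties.*

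- *In the YES case, there is a circuit, independent of $f$, with $L^{O(1)}$ gates and queries to $f\bmod2$. With probability $1-e^{-\Omega(L)}$ over $f$, it outputs $s$ with probability at least $1-2^{-L}$.*
- *In the NO case, every algorithm making $q$ queries to $f$ outputs $s$ with probability $O(q^{-1/2})$, on average over $f$.*

**The energy test.** Let $\Theta=\{\pm|0\rangle,\pm|1\rangle,\pm|+\rangle,\pm|-\rangle\}\subset\mathbb R^2$. The POVM $\{\frac14|\vartheta\rangle\langle\vartheta|\}_{\vartheta\in\Theta}$ amounts to measuring $X$ or $Z$, chosen uniformly. Apply it to each of $K=rL$ qubits, arranged in $r=2L^3$ blocks of size $L$.

For each block, pick a term $i$ with probability $2^{|S_i|}|h_i|$. If the measured bases agree with $S_i$ on its support, the block passes when the product of the outcomes there is $-\mathrm{sgn}(h_i)$. Otherwise a fair coin decides. The test accepts if more than half of the blocks pass.

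Let $\omega$ collect the chosen terms and coins. Write $\mathrm{acc}_\omega(\vartheta)\in\{0,1\}$ for the verdict on $\vartheta\in\Theta^K$; it is even in each $\vartheta_j$. The accepting operator is
$$E=2^K\,\mathbb E_{\vartheta,\omega}\big[\mathrm{acc}_\omega(\vartheta)\,|\vartheta\rangle\langle\vartheta|\big],\qquad|\vartheta\rangle=\bigotimes_j|\vartheta_j\rangle,$$
with $\vartheta$ uniform. The bases agree with probability $2^{-|S_i|}$, so the passing operator of one block is $(I-H)/2$. Hoeffding's inequality gives
$$\langle\xi^{\otimes r}|E|\xi^{\otimes r}\rangle\ge1-e^{-L}\ \text{ (YES)},\qquad\|E\|\le e^{-L}\ \text{ (NO)}.\tag{1}$$
For the second bound, note that $E$ is diagonal in a product of eigenbases of $H$.

### 3.2 The string

Let $D$ be the power of two in $[q^{18},2q^{18})$, and put $\mathcal D=\{0,1\}^{\log_2D}$. Set $\lambda=L^{-3}$, $\mu=q^{-10}$ and $M=q^{38}$.

**Fourier table.** For $j\in[K]$ and $d\in\mathcal D$, draw $\theta_{j,d}\in\Theta$ independently and uniformly. For $x\in\mathcal D$ and $b\in\{0,1\}$, define
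$$\phi_j(x,b)=D^{-1/2}\sum_d(-1)^{x\cdot d}\langle b|\theta_{j,d}\rangle.$$
Given $\theta$, the table $F$ has independent entries $F(j,x,b,k)\in\{\pm1\}$, for $k\in\mathcal D$, with mean $\sin(\lambda\phi_j(x,b))$.

**Automaton.** Draw $\omega$, and let $\Gamma=\mathcal D\times\{I,X,Z,XZ\}$. Each of these four matrices permutes $\Theta$. A *transcript* $a=((d_j,\sigma_j))_{j\in[K]}\in\Gamma^K$ is *valid* if
$$\mathrm{acc}_\omega(\sigma_1\theta_{1,d_1},\dots,\sigma_K\theta_{K,d_K})=1.$$

For fixed $\theta$ and $\omega$, validity can be decided in one pass with $4(r+1)$ *live* states. These record the number of passed blocks and, for the current block, whether the bases agree so far and the product of the outcomes. Add an absorbing, rejecting *dead* state. Call the state set $\Sigma$ and the transition maps $\delta_j:\Sigma\times\Gamma\to\Sigma$.

**Label tables.** Let $\tau$ be the distribution on $\Sigma$ giving mass $\mu$ to each live state and the remaining mass, which is at least $\mu$, to the dead state. For $j\in[K]$ and $\ell\in[M]$, draw a *colour* $\chi_j(\ell)\sim\tau$ independently. Let $\chi_0(\ell)$ be the start state for every $\ell$.

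For $(\ell,a)\in[M]\times\Gamma$, choose $P_j(\ell,a)$ independently and uniformly from
$$\chi_j^{-1}\big(\delta_j(\chi_{j-1}(\ell),a)\big),$$
or set it to $1$ if this set is empty. Finally, draw $s\in[M]$ uniformly. Let $P_{K+1}(\ell)=s$ if $\chi_K(\ell)$ is accepting, and $P_{K+1}(\ell)=0$ otherwise.

**Encoding.** The first $M$ symbols of $f$ form the *marker*: $f_s=0$, and the others equal $1$. The remaining symbols list the bits of $F,P_1,\dots,P_{K+1}$, with bit $0$ written as $2$. The values $\theta,\omega,\chi$ are not included. The claims about length and sampling are immediate.

### 3.3 Helpful lemmas

The first lemma shows that $F$ effectively provides only one copy of each $\theta_{j,d}$.

**Lemma 2.** *In the NO case, an algorithm making $q$ queries to $F$ alone outputs a valid transcript with probability at most $2e^{-L}+Kq^4/D$. This holds for any number $q$ of queries.*

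*Proof.* Fix $\theta$. Purify each entry $e=(j,x,b,k)$ as a qubit $e^{-i\alpha_eY/2}|0\rangle$, where $\alpha_e=\pi/2-\lambda\phi_j(x,b)$. In phase form, a query is a controlled application of $\sum_e|e\rangle\langle e|\otimes Z_e$.

Change basis on the table qubits so that they start in $|0\rangle$. The output distribution is unchanged, and $Z_e$ becomes $\cos\alpha_e\,Z_e-\sin\alpha_e\,X_e$. The query is now a smooth unitary function of the $\theta_{j,d}$, defined for all their values in $\mathbb R^2$. Along any unit direction in one $\theta_{j,d}$, its first and second derivatives have norm at most $D^{-1/2}$ and $D^{-1}$.

Let $\psi(\theta)$ be the final state. By the product rule, its second derivative in such a direction has norm at most $q^2/D$. Taylor expansion at $\theta_{j,d}=0$ shows that, on $\Theta^{KD}$, the function $\psi$ is pointwise within $q^2/(2D)$ of a function affine in $\theta_{j,d}$.

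In the $L^2$ space of vector-valued functions on $\Theta^{KD}$, let $\mathsf P_{j,d}$ project onto the functions affine in $\theta_{j,d}$. These projectors act on different tensor factors, so they commute. Hence $\psi'=\prod_{j,d}\mathsf P_{j,d}\,\psi$ is affine in each variable separately, has norm at most $1$, and satisfies
$$\|\psi-\psi'\|^2\le\sum_{j,d}\|\psi-\mathsf P_{j,d}\psi\|^2\le\frac{Kq^4}{4D}.\tag{2}$$

Fix a transcript $a$ with output projector $\Pi_a$. Put $\vartheta_j=\theta_{j,d_j}$ and $\sigma=\bigotimes_j\sigma_j$. We can write
$$\Pi_a\psi'=\sum_{U\subseteq[K]}B_U\bigotimes_{j\in U}|\vartheta_j\rangle,$$
where the linear maps $B_U$ depend only on the other variables. If $g(\vartheta)$ is even in each $\vartheta_j$, averaging over signs removes the cross terms. Thus
$$\mathbb E\big[g\,\|\Pi_a\psi'\|^2\big]=\mathbb E_\vartheta\big[g\,\langle\vartheta|\rho_a|\vartheta\rangle\big],\qquad\rho_a=\sum_U\mathbb E[B_U^\dagger B_U]\otimes I_{[K]\setminus U}\succeq0.$$

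For $g=1$, this equals $2^{-K}\operatorname{tr}\rho_a$. For $g=\mathbb E_\omega\mathrm{acc}_\omega(\sigma\vartheta)$, it equals $2^{-K}\operatorname{tr}(\rho_a\sigma^\dagger E\sigma)$, which is at most $e^{-L}2^{-K}\operatorname{tr}\rho_a$ by (1). Summing over $a$ gives
$$\mathbb E_{\theta,\omega}\sum_{a\text{ valid}}\|\Pi_a\psi'\|^2\le e^{-L}.$$
The lemma follows from (2) and $\|u+v\|^2\le2\|u\|^2+2\|v\|^2$. ∎

The second lemma removes one label table.

**Lemma 3.** *Let $\tau$ be a distribution on $\Sigma$ with all masses at least $\mu$, and let $\chi:[M]\to\Sigma$ have independent values drawn from $\tau$. Given $g:\mathcal X\to\Sigma$, draw each $P(x)$ independently and uniformly from $\chi^{-1}(g(x))$, with $P(x)=1$ if this set is empty.*

*There is a simulator, independent of $g$, that answers queries and then maps a label $\ell$ to some $x\in\mathcal X\cup\{\bot\}$. For every $q$-query algorithm with classical output $(z,\ell)$, the following are within total variation distance $O(q^{3/2}\mu^{-1}M^{-1/2})$:*

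- *the pair $(z,\chi(\ell))$ in the real experiment;*
- *the pair $(z,g(x))$ in the simulation, where $g(\bot)$ denotes a fresh sample from $\tau$.*

*Proof.* We may assume $1\le q\le\mu M/2$.

*The real oracle.* Give each $x$ a register with basis $[M]\cup\{\bot\}$. Let $u_x$ be the uniform superposition over the possible values of $P(x)$, and let $R_x$ be the reflection exchanging $|\bot\rangle$ and $u_x$. All registers start in $|\bot\rangle$. A query at $x$ applies $R_x$, XORs register $x$ into the answer register (doing nothing on $\bot$), and applies $R_x$ again.

This is the purified oracle conjugated by $\bigotimes_xR_x$, so it reproduces the real experiment. We view its states as functions of $\chi$, with squared norm averaged over $\chi$. Basis states of the registers are partial functions $B$ from $\mathcal X$ to $[M]$.

*The simulator.* It uses only injective $B$ and replaces $R_x$ by $\tilde R_x$. For each $B$ undefined at $x$, this reflection exchanges $|B\rangle$ with the uniform superposition of its injective extensions to $x$. At the end, the simulator measures $B$ and returns $B^{-1}(\ell)$, or $\bot$ if there is no preimage.

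*Comparison.* On injective $B$, define an isometry by
$$W|B\rangle=w_B(\chi)|B\rangle,\qquad w_B(\chi)=\prod_{(x,\ell)\in B}\frac{\mathbf 1[\chi(\ell)=g(x)]}{\sqrt{\tau(g(x))}}.$$
It commutes with the XOR step and with the algorithm's unitaries. We claim that, on the states occurring in the simulation,
$$\|R_xW-W\tilde R_x\|=O\big(\mu^{-1}\sqrt{q/M}\big).\tag{3}$$

Both operators preserve the contents $B$ of the registers other than $x$. So fix such an injective $B$, with $|B|\le q$, and absorb $w_B^2$ into the distribution of $\chi$. Let
$$\Omega=[M]\setminus\operatorname{im}B,\qquad M'=|\Omega|\ge M/2,\qquad p=\tau(g(x)).$$
The variables $\zeta_\ell=\mathbf 1[\chi(\ell)=g(x)]$, for $\ell\in\Omega$, are independent Bernoulli$(p)$. On register $x$, the map $W$ fixes $|\bot\rangle$ and multiplies $|\ell\rangle$ by $\zeta_\ell/\sqrt p$.

Write $u=u_x$, let $\tilde u$ be the uniform superposition over $\Omega$, and set $v=|\bot\rangle-u$ and $\tilde v=|\bot\rangle-\tilde u$. Then $R_x=I-|v\rangle\langle v|$ and $\tilde R_x=I-|\tilde v\rangle\langle\tilde v|$. For a unit vector $\alpha$ supported on $\Omega\cup\{\bot\}$,
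$$(R_xW-W\tilde R_x)\alpha=\langle\tilde v,\alpha\rangle\,(u-W\tilde u)+\big(\langle u,W\alpha\rangle-\langle\tilde u,\alpha\rangle\big)\,v.\tag{4}$$

Let $k\le q$ count the labels of colour $g(x)$ in $\operatorname{im}B$, and put $\rho=\sqrt{(k+\sum_\Omega\zeta_\ell)/(pM')}$. Then
$$\|\rho u-W\tilde u\|^2=\frac{k}{pM'},\qquad\mathbb E(1-\rho)^2\le\mathbb E(1-\rho^2)^2\le\frac1{pM'}+\Big(\frac k{pM'}\Big)^2.$$
Hence $\mathbb E\|u-W\tilde u\|^2=O(q/(\mu M))$, which bounds the first term of (4).

For the second term, the variable
$$\langle W\tilde u,W\alpha\rangle=\frac1{p\sqrt{M'}}\sum_{\ell\in\Omega}\alpha_\ell\zeta_\ell$$
has mean $\langle\tilde u,\alpha\rangle$ and variance at most $1/(pM')$. It differs from $\langle u,W\alpha\rangle$ by at most $\|u-W\tilde u\|/\sqrt p$. This proves (3).

Summing (3) over the $2q$ reflections, the real final state is within $O(q^{3/2}\mu^{-1}M^{-1/2})$ of $W$ applied to the simulated final state. In the latter, condition on the measured $(z,\ell,B)$. Then $\chi(\ell)=g(B^{-1}(\ell))$ if $\ell\in\operatorname{im}B$, and $\chi(\ell)$ has distribution $\tau$ otherwise. ∎

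### 3.4 Completeness

Let $\bar F_j(x,b)$ be the average of $F(j,x,b,k)$ over $k$. By Hoeffding's inequality and a union bound over $e^{o(L)}$ indices, with probability $1-e^{-\Omega(L)}$ we have, for all $j,x,b$,
$$|\phi_j(x,b)|\le\sqrt L,\qquad|\bar F_j(x,b)-\sin(\lambda\phi_j(x,b))|\le\sqrt{L/D}.$$
Every colour occurs in each of $\chi_1,\dots,\chi_K$, except with probability $K|\Sigma|e^{-\mu M}$. Assume all these events. Parseval's identity gives $\|\phi_j\|_2=\sqrt D$, so
$$\|\bar F_j/\lambda-\phi_j\|_2\le\lambda^2L\sqrt D+\sqrt{2L}/\lambda=O(L^{-5})\sqrt D.\tag{5}$$

The circuit prepares $\xi^{\otimes r}$ and does the following for each $j\in[K]$.

1. Prepare the uniform superposition over $(x,b,k)$, apply the phase $F(j,x,b,k)$, and measure $k$ in the Hadamard basis. The all-zero outcome has probability $\Theta(\lambda^2)$ and leaves a state proportional to $\bar F_j$. Make up to $L^7$ attempts.
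2. Apply Hadamard gates to $x$. By (5), the state is within $O(L^{-5})$ of the ideal state $D^{-1/2}\sum_d|d\rangle|\theta_{j,d}\rangle$. Measure the first register to obtain $d_j$.
3. Measure qubit $j$ of $\xi^{\otimes r}$ together with the remaining qubit in the Bell basis $(I\otimes\sigma^\dagger)(|00\rangle+|11\rangle)/\sqrt2$, obtaining $\sigma_j$.

Suppose the states in step 2 are ideal. Since $\theta_{j,d_j}$ is real, step 3 acts on qubit $j$ of $\xi^{\otimes r}$ as $\langle\sigma_j\theta_{j,d_j}|/\sqrt2$. Averaged over $\theta$, this is the POVM of the energy test with outcome $\sigma_j\theta_{j,d_j}$.

By (1) and Markov's inequality, the transcript is then valid with probability at least $3/4$, except on a set of $(\theta,\omega)$ of probability $4e^{-L}$. The actual states add error $O(KL^{-5})=o(1)$. So the actual transcript $a$ is valid with probability at least $1/2$.

Set $\ell_0=1$ and $\ell_j=P_j(\ell_{j-1},a_j)$. The colours $\chi_j(\ell_j)$ follow the run of the automaton. Hence $P_{K+1}(\ell_K)$ equals $s$ if $a$ is valid, and $0$ otherwise. Repeating the procedure $L$ times proves the YES case of Theorem 4.

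### 3.5 Soundness

One query to $f$ can be simulated by two queries to each table and to the marker.

First consider an algorithm $\mathcal A_K$ that makes at most $2q$ queries to each of $F,P_1,\dots,P_K$ and outputs a label $\ell_K$. We define algorithms $\mathcal A_j$ by descending induction. The algorithm $\mathcal A_j$ queries only $F,P_1,\dots,P_j$, and it either aborts or outputs $(\ell_j,a_{j+1},\dots,a_K)$.

To obtain $\mathcal A_{j-1}$, answer the queries to $P_j$ with the simulator of Lemma 3. Then give the simulator $\ell_j$ to obtain $(\ell_{j-1},a_j)$, and abort on $\bot$.

Let $p_j$ be the probability that $\mathcal A_j$ does not abort and that the automaton, started from $\chi_j(\ell_j)$ after step $j$, accepts the remaining symbols. Condition on $\theta,\omega,F$ and on all $\chi_i,P_i$ with $i<j$. Lemma 3 then applies with $g(\ell,a)=\delta_j(\chi_{j-1}(\ell),a)$. A fresh colour is live with probability at most $|\Sigma|\mu$, so
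$$p_j\le p_{j-1}+|\Sigma|\mu+O(q^{3/2}\mu^{-1}M^{-1/2})=p_{j-1}+O(q^{-7}).$$
Lemma 2, applied with $2q$ queries, gives $p_0=O(q^{-10})$. Since $K\le2q^4$,
$$\Pr[\chi_K(\ell_K)\text{ is accepting}]=p_K=O(q^{-3}).\tag{6}$$

Now take an arbitrary $q$-query algorithm. Replace $P_{K+1}$ by the zero table and the marker by the all-ones string. The modified run is independent of $s$. It therefore outputs $s$ with probability at most $1/M$, and each marker query has expected weight at most $1/M$ on $s$.

Stopping the modified run at a query to $P_{K+1}$ and measuring the address gives an algorithm covered by (6). So each such query has expected weight $O(q^{-3})$ on modified entries. By the hybrid bound and Jensen's inequality, the true and modified final states have expected distance $O(q\cdot q^{-3/2})$. This completes the proof of Theorem 4. ∎

## 4 QCMA-hardness of approximation for QAOA on MaxCut

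We now prove Theorem 1. For containment in QCMA, the prover sends the angles and the verifier estimates $\langle H_c\rangle$ by sampling, using $\|H_c\|\le N$.

For hardness, let $T\ge L$ be a polynomial in $L$, to be fixed in Section 4.5. We apply Theorem 4 with $q=2T^3$.

### 4.1 The MIN-QAOA-CUT instance

The graph $G$ is the disjoint union of $T^2$ independent samples of the following component.

Draw $f\in\{0,1,2\}^n$. Let $J$ be the $n\times n$ matrix with $J_{ii}=f_i$ and with independent off-diagonal entries uniform in $[R]$, where $R=n^3T^6$. Put $\nu=\lceil\log_2(n+1)\rceil$.

**Variables.** We use an even number of Boolean variables $z_u$, of two kinds.

- The *processor* has $L^{O(1)}$ variables, enough for the circuit of Theorem 4 with deferred measurements and $O(\nu)$ extra bits. One further processor variable is the *bus*.
- For each $j\in[n]$, *cell* $j$ has variables $x_j$ and $y_j$, a *port*, $\nu$ *name* variables, and $O(\nu)$ scratch variables.

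Each processor variable forms a *class* by itself. The variables occupying the same position in the $n$ cells also form a class. Give the classes distinct numbers in $\{0,\dots,Q-1\}$, where $Q=L^{O(1)}$ is a power of two. Let $a(u)$ be the class of $u$.

**Couplings.** Let $\mathcal E$ consist of:

- all pairs within the processor;
- all pairs within a cell, except $\{x_j,y_j\}$;
- the bus paired with each port;
- the bus paired with the $k$th name variable of cell $j$, whenever bit $k$ of $j$ is $1$.

**Cost.** Define
$$C(z)=4Q\Big[x^{\mathsf T}Jy+(|x|-1)^2+(|y|-1)^2+\sum_{\{u,v\}\in\mathcal E}z_uz_v\Big]+\sum_u(4a(u)+1)z_u.\tag{7}$$

The unique minimizer $z^*$ has $x=y=e_s$ and all other variables zero. Indeed, switching off a variable outside $x,y$ strictly lowers $C$, and once all of these are off the sum over $\mathcal E$ vanishes. For $0<h<4Q$, the function $4Q(t-1)^2+ht$ on nonnegative integers is minimized only at $t=1$. Finally, $J_{ss}$ is the only zero entry of the nonnegative matrix $J$.

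**Graph.** Expand
$$C=\text{const}+\sum_uh_uz_u+2\sum_{u<v}w_{uv}z_uz_v.$$
The $w_{uv}$ are nonnegative and even, and the $h_u$ are odd. Take one vertex per variable, with edge weights $w_{uv}$. Add an *apex* vertex $0$, joined to each $u$ with weight
$$w_{0u}=h_u+\sum_{v\ne0}w_{uv}.$$
This weight is odd. It is also positive: $h_u>0$ outside $x,y$, while within $x,y$ we have $h_u>-4Q$ and $\sum_{v\neq0}w_{uv}\ge4Q(n-1)$.

Given a cut, let $z_u=1$ exactly when $u$ is on the side of the apex. The cut has weight
$$\sum_{u<v}w_{uv}(z_u+z_v-2z_uz_v)+\sum_uw_{0u}(1-z_u)=\text{const}-C(z).$$
So the cost Hamiltonian of the component is $C-C(z^*)$. The reduction knows each secret $s$, and therefore can supply a maximum cut of $G$.

We set $m'=T$. The threshold $m=L^{O(1)}$ is the bound obtained in Section 4.3.

### 4.2 Helpful lemmas

The operations in the next lemma commute with $Z_0$. Every QAOA state is also invariant under flipping all qubits of a component. To compute the distribution of $z$ after these operations, we may therefore assume that the apex is in $|1\rangle$ and identify $z_u$ with qubit $u$.

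**Lemma 4 (Control).** *Each of the following is implemented exactly, up to a global phase, by $O(Q)$ evolutions under $H_b$ and $H_c$, with angles independent of $J$:*

1. *any single-qubit gate, applied to every qubit of one class;*
2. *$\exp(i\gamma\sum_{u\in a,v\in b}w_{uv}Z_uZ_v)$, for distinct classes $a,b$ and any $\gamma$.*

*Proof.* The odd edges are exactly the apex edges, and their number is even. Thus $e^{i\pi H_c}=\pm\prod_{u\ne0}Z_u$, and
$$e^{-i\beta H_b/2}\,e^{i\pi H_c}\,e^{i\beta H_b/2}\,e^{i\pi H_c}=e^{i\beta\sum_{u\ne0}X_u}.$$
We use the mixer only in this combination.

For integer $t$, equation (7) shows that $e^{2\pi itC/(4Q)}$ applies $\mathrm{diag}(1,e^{2\pi it(4b+1)/(4Q)})$ to each qubit of class $b$. For $t=\pm Q$, this is $\mathrm{diag}(1,\pm i)$ on all variables. Combining it with $X$ rotations, we can apply any single-qubit gate to all variables at once, using $O(1)$ evolutions.

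Fix a class $a$ and $0\le k<\log_2Q$. Take $t=Q/2^{k+1}$ and correct by a common phase gate. This gives an operation $D_k$ acting as $\mathrm{diag}(1,e^{i\pi(b-a)/2^k})$ on class $b$. Among classes $b\equiv a\pmod{2^k}$, it acts as $I$ if $b\equiv a\pmod{2^{k+1}}$, and as $Z$ otherwise.

Let $U_k(\beta)$ apply $e^{i\beta X}$ to exactly the classes congruent to $a$ modulo $2^k$. We already have $U_0$, and
$$U_{k+1}(\beta)=U_k(\beta/2)\,D_k\,U_k(\beta/2)\,D_k^{-1}.$$
So $O(Q)$ evolutions rotate class $a$ alone. Every element of $SU(2)$ is conjugate to an $X$ rotation, and the conjugating gate can be applied to all variables. This proves part 1.

Part 2 is standard refocusing. Let $C^a$, $C^b$ and $C^{ab}$ denote $C$ with the indicated classes flipped. Their evolutions are available by part 1. These operators commute, and
$$C-C^a-C^b+C^{ab}=2\sum_{u\in a,v\in b}w_{uv}Z_uZ_v.\qquad∎$$

The next lemma shows that the random off-diagonal entries prevent parallel access to $f$.

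**Lemma 5 (Masking).** *Fix real $\gamma_1,\dots,\gamma_T$. Consider an algorithm that makes the calls*
$$|x,y\rangle\mapsto e^{i\gamma_tx^{\mathsf T}Jy}|x,y\rangle\qquad(x,y\in\{0,1\}^n,\ t\in[T]),$$
*interleaved with unitaries independent of $J$. There is an algorithm making at most $2T^3$ queries to $f$ that, for every $f\in\{0,1,2\}^n$, reproduces its output distribution, averaged over the off-diagonal entries, to total variation distance $O(1/T)$.*

*Proof.* Put $\eta=1/(nT^4)$ and $k=T^2$. Write $\|\alpha\|_{2\pi}$ for the distance from $\alpha$ to $2\pi\mathbb Z$.

*Purification.* Hold each off-diagonal entry in uniform superposition and Fourier transform it, by $|h\rangle\mapsto e^{-ih\xi}/\sqrt{2\pi}$. The resulting *mask register* has coordinates $\xi=(\xi_{ij})_{i\ne j}$ in $\mathbb R/2\pi\mathbb Z$. Call $t$ translates $\xi$ by the off-diagonal part of $\gamma_txy^{\mathsf T}$ and applies the phase $e^{i\gamma_t\sum_if_ix_iy_i}$.

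Initially, each coordinate has probability density at most $\pi/(2R\xi_{ij}^2)$ on $[-\pi,\pi]$. Hence some coordinate exceeds $\eta$ in absolute value with probability at most $\pi n^2/(R\eta)=\pi/T^2$. Remove that part of the initial state and renormalize, at cost $O(1/T)$.

After $t$ calls, the mask is supported on points $\xi$ that are entrywise within $\eta$, modulo $2\pi$, of the off-diagonal part of a matrix
$$\sum_{u\le t}\gamma_u\,x^{(u)}(y^{(u)})^{\mathsf T},\qquad x^{(u)},y^{(u)}\in\{0,1\}^n.$$
Order these finitely many matrices, and let $A_t(\xi)$ be the first one that fits. In particular, $A_0=0$.

*Change of phase.* Let $G_t$ multiply the mask state by $\exp(-i\sum_if_iA_t(\xi)_{ii})$, acting trivially off this support. It commutes with the interleaved unitaries and the final measurement. So we may precede call $t$ by $G_{t-1}^{-1}$ and follow it by $G_t$ without changing the output.

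The modified call moves $\xi$ to its translate $\xi'$ and applies the phase $\exp(i\sum_if_i\Delta_{ii})$, where
$$\Delta=A_{t-1}(\xi)+\gamma_txy^{\mathsf T}-A_t(\xi').$$
This matrix does not depend on $f$. It is a real combination of at most $2T$ outer products of 0/1 vectors, and $\|\Delta_{ij}\|_{2\pi}\le2\eta$ for $i\ne j$.

*Sparsity.* We claim that fewer than $k$ indices satisfy $\|\Delta_{ii}\|_{2\pi}>2k\eta$. Suppose that $U$ is a set of $k$ such indices. To each subset of $U$, assign the list of sums, over that subset, of the left factors of the outer products. There are at most $(k+1)^{2T}<2^k$ possible lists, so two subsets have the same list.

Their difference is a nonzero $v\in\{0,\pm1\}^U$ with $v^{\mathsf T}\Delta=0$. Choose $j$ with $v_j\ne0$. Column $j$ gives
$$\Delta_{jj}=\pm\sum_{i\in U\setminus\{j\}}v_i\Delta_{ij},$$
so $\|\Delta_{jj}\|_{2\pi}\le2k\eta$. This is a contradiction.

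*Simulation.* The new algorithm holds the mask register itself. In each call it coherently computes the exceptional indices, queries $f$ there, applies their phases, and uncomputes. This takes at most $2k$ queries. Since $f_i\in\{0,1,2\}$, omitting the other indices changes the phase by at most $4nk\eta=4/T^2$ modulo $2\pi$. Summing over the $T$ calls proves the lemma. ∎

### 4.3 Completeness

By Lemma 4 and the choice of $\mathcal E$, each of the following costs $O(Q)$ evolutions:

- a one- or two-qubit gate in the processor;
- the same one- or two-qubit gate in every cell, on any positions except the pair $(x_j,y_j)$;
- the product of controlled-$Z$ gates between the bus and all ports.

Conjugated by Hadamard gates, the last operation either XORs the bus into every port, or XORs the parity of the ports into the bus.

First rotate all variables to $|0\rangle$. With the bus in $|0\rangle$, its coupling to the $k$th name class can apply $Z$ in exactly those cells whose index has $k$th bit $1$. Conjugating by Hadamard gates, we write $j$ into the name register of each cell $j$.

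We then obtain two routines, each using $O(\nu)$ of the operations above.

- *Write.* Given an address $i$ and a bit $b$ in the processor, XOR $b\,e_i$ into $x$ or into $y$. To do so, broadcast $(i,b)$, compare $i$ with the name in every cell, flip the target accordingly, and uncompute.
- *Read.* If $x=e_j$, XOR $j$ into a processor register. For each name bit, every cell puts the product of that bit and its $x$ variable on its port. The bus collects the parity, and the ports and bus are then uncomputed.

Lemma 4 also provides $e^{i\gamma\Psi}$, where $\Psi(x,y)=\sum_{i,j}J_{ij}(1-2x_i)(1-2y_j)$. Since
$$\Psi(be_i,e_i)-\Psi(be_i,0)-\Psi(0,e_i)+\Psi(0,0)=4bf_i,$$
four such evolutions with $\gamma=\pm\pi/4$, interleaved with Write, implement the phase query $(-1)^{bf_i}$. They leave $x=y=0$.

Now run the circuit of Theorem 4 coherently, copy its output, and run it backwards. With probability $1-e^{-\Omega(L)}$ over $f$, the processor is then within $e^{-\Omega(L)}$ of $|s\rangle|0\cdots0\rangle$. Write $e_s$ into $x$ and $y$, erase $s$ from the processor using Read, and erase the names. The result is within $e^{-\Omega(L)}$ of $|z^*\rangle$.

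This procedure uses $m=L^{O(1)}$ evolutions, and so it fits into level $m$. The exponent does not depend on the choice of $T$, because $\nu=O(\sqrt L)$.

The angles do not depend on $J$, so they serve all $T^2$ components at once. Both $T^2$ and $\|H_c\|$ are $e^{o(L)}$. Hence, with probability $1-o(1)$ over $G$, this state yields a maximum cut with probability $1-e^{-\Omega(L)}$ and has $\langle H_c\rangle\le1/3$.

### 4.4 Soundness

Fix level-$T$ angles $(\beta,\gamma)$. The QAOA state is a product over the components. Let $p_i(\beta,\gamma)$ be the probability that component $i$ yields its minimizer $z^*$.

Up to CNOT gates from the apex and NOT gates, a cost layer on one component consists of one call as in Lemma 5 and a diagonal unitary independent of $J$. The outcome $z^*$ reveals $s$. Lemma 5 and the NO case of Theorem 4 therefore give
$$\mathbb E\,p_i(\beta,\gamma)=O(1/T)\le1/8.$$
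The $p_i$ are independent random variables in $[0,1]$. By Hoeffding's inequality, their average exceeds $1/4$ with probability at most $e^{-T^2/32}$.

Both Hamiltonians have integer spectrum, so the angles may be taken in $[0,2\pi]$. Their norms are $T^{O(1)}$ for every sample. Hence there is a fixed grid of $T^{O(T)}$ angle sequences such that rounding to the grid changes every $p_i$ by at most $1/8$.

Take a union bound over the grid. With probability $1-o(1)$ over $G$,
$$\frac1{T^2}\sum_ip_i(\beta,\gamma)\le\frac38\qquad\text{for all real }(\beta,\gamma).$$
In particular, this covers angles chosen with full knowledge of $G$.

Every non-optimal component contributes at least $1$ to $H_c$, so $\langle H_c\rangle\ge5T^2/8\ge2/3$. By the AM–GM inequality, a maximum cut appears with probability $\prod_ip_i\le(3/8)^{T^2}$.

### 4.5 Hardness ratio

There are absolute constants $a,b\ge1$ with $m\le L^a$ and $T\le N\le T^b$. Given $\epsilon$, choose $T=L^k$ for an integer $k\ge\max\{2a,a/\epsilon\}$. For large $L$, this satisfies $2T^3\le2^{\sqrt L}$, as Theorem 4 requires. Then
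$$m\le N^\epsilon,\qquad\frac{m'}m\ge T^{1/2}\ge N^{1/(2b)}.$$
The reduction runs in time $T^{O(1)}$, and its total sampling error is $o(1)$. Theorem 1 follows with $c=1/(2b)$. ∎

## 5 Exponential hardness for general VQAs

We prove Theorem 3. We use the clock generators of [BGK23], but replace their gap amplification by a binary counter.

**The instance.** Let $V=V_L\cdots V_1$ be a QCMA verifier over a fixed finite set of one- and two-qubit gates. Assume that it first copies its proof, and that only $V_L$ touches its output qubit $o$.

A *clock* is a register with a single qubit set to $1$. For a gate $U$, define
$$G_t(U)=U\otimes|01\rangle\langle10|_{t-1,t}+U^\dagger\otimes|10\rangle\langle01|_{t-1,t}.$$
The instance has three groups of generators.

1. *Verifier.* Use a clock with sites $0,\dots,L$, started at site $0$. Include $G_t(V_t)$ for each $t$, and $X_j\otimes|1\rangle\langle1|_0$ for each proof qubit $j$.
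2. *Counter.* On separate qubits, let $U_B\cdots U_1$ be a ripple-carry circuit incrementing an $L$-bit integer modulo $2^L$, with $3\le B=O(L)$ one- and two-qubit gates. It touches the top bit only through one CNOT from the completed carry. Include the $G_t(U_t)$ on a second, cyclic clock with sites $\mathbb Z/B\mathbb Z$, started at site $0$. The counter starts at $2^{L-2}$.
3. *Exit.* Include $|1\rangle\langle1|_{\rm top}\otimes X_o$.

Set $O=|0\rangle\langle0|_o$, $m=2L$ and $m'=2^{L-2}$. Conjugating by $X$ on the qubits that start in $|1\rangle$ makes the initial state $|0\cdots0\rangle$. Every generator acts on at most four qubits and comes from a fixed finite set.

**Completeness.** Using angle $\pi/2$ throughout, write the proof and then apply $G_1(V_1),\dots,G_L(V_L)$. This gives $\langle O\rangle\le1/3$ within $2L$ evolutions.

**Soundness.** The verifier generators preserve
$$S=\operatorname{span}\{V_t\cdots V_1|y,0\rangle\otimes|t\rangle:\ y\text{ a proof},\ 0\le t\le L\}.$$
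In the NO case, every unit vector in $S$ has $\langle O\rangle\ge2/3$. Indeed, $o$ is $0$ before time $L$, and every superposition of proofs is accepted with probability at most $1/3$.

For $k\in\mathbb Z$, let $\phi_k$ be the state of the counter system after $k$ gates, run backwards if $k<0$. A counter evolution maps $\phi_k$ into $\operatorname{span}\{\phi_{k-1},\phi_k,\phi_{k+1}\}$. For $|k|\le m'$, fewer than $2^{L-2}$ increments or decrements have begun. So the top bit of $\phi_k$ is $0$, and the exit generator vanishes on it.

By induction, after $t\le m'$ evolutions the state lies in $S\otimes\operatorname{span}\{\phi_k:|k|\le t\}$. Therefore $\langle O\rangle\ge2/3$.

**Hardness ratio.** On every instance, performing $2^{L-2}$ increments and then using the exit generator gives $\langle O\rangle=0$. The encoding size satisfies $L\le N=O(L\log L)$, so
$$\frac{m'}m=\frac{2^{L-2}}{2L}=2^{\Omega(N/\log N)}.\qquad∎$$

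## A Additional proofs

*Proof of Corollary 2.* Apply the reduction of Theorem 1, and let $m_{\rm opt}$ be the least level attaining $\langle H_c\rangle\le1/3$.

For task 1, an estimate in $[m_{\rm opt},N^cm_{\rm opt}]$ is at most $m'$ in the YES case and exceeds $m'$ in the NO case.

For task 2, run the supposed algorithm with its polynomial time bound. Reject unless it returns angles for a level at most $m'$. Otherwise, estimate the energy of the resulting state on a quantum computer. It is at most $1/3$ in the YES case and at least $2/3$ in the NO case.

Either algorithm would therefore place every QCMA problem in BQP. ∎
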